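\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\QM}{\mathrm{QM}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\dd}{\mathfrak{d}}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theom}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{expl}[theo]{Example}

\begin{document}

\title{Regularity of relative Gromov--Witten classes of elliptic ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Gromov--Witten classes of a ruled surface over an elliptic curve, with arbitrary descendant insertions, relative to any smooth divisor orthogonal to the canonical class. We prove that their generating series are cycle-valued quasi-modular forms, find the weight and the optimal group, and establish a holomorphic anomaly equation. For the two surfaces attached to tropical M\"obius strips, these forms are piecewise quasi-polynomial in the contact orders, with period two and explicit walls. This extends both regularity theorems of Blomme and Schleis from counts of curves through points to the whole relative theory.
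\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting}

\subsubsection{Ruled surfaces.}
Let $X$ be a $\PP^1$-bundle over a complex elliptic curve $E$, with fiber class $F$, and put $h=-K_X/2$. Then $h^2=0$ and $h\cdot F=1$. Let $\delta\in\{0,1\}$ be the parity of the self-intersection of a section. Curve classes have the form $dh+bF$ with $d,2b\in\ZZ$ and $2b\equiv\delta d \bmod 2$.

We fix $b$ and sum over $d$. To keep a tangency profile with a divisor fixed in this sum, its components must be orthogonal to $K_X$. So let $D=\bigsqcup_c D_c$ be any smooth divisor, possibly empty, with $K_X\cdot D_c=0$ for all $c$. Each $D_c$ has class $m_ch$ and is an \'etale cover of $E$ of degree $m_c$. The \emph{level} of $(X,D)$ is
$$N=\operatorname{lcm}\big(4^\delta,(m_c)_c\big).$$

Blomme and Schleis \cite{BS} study two such pairs, which tropicalize to M\"obius strips. The surface $\CC M_\delta$ is the quotient of $\CC^*\times\PP^1$ by $(z,v)\mapsto(\lambda z,z^\delta/v)$, and $D$ is the bisection $v\in\{0,\infty\}$. We call them the \emph{M\"obius pairs}. Their levels are $2$ and $4$.

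\subsubsection{Enumerative problems.}
The invariants of \cite{BS} count genus $g$ curves in $\CC M_\delta$ through points, with fixed tangencies $\mu$ and free tangencies $\nu$ along $D$. Their generating series $F^\delta_{g,b}(\mu,\nu)$ are shown there to be quasi-modular for an unspecified subgroup of finite index in $SL_2(\ZZ)$. Each coefficient is also shown to be piecewise quasi-polynomial in $\mu$ and $\nu$. Both proofs use tropical curves made rigid by the point conditions.

We consider instead the series
$$\Omega_{g,b}(I;w)\in H^*(\Mbar_{g,n+\ell})[[y]]$$
of relative Gromov--Witten classes with contact orders $w=(w_1,\dots,w_\ell)$ and arbitrary descendant insertions $I$, odd classes included. They can be paired with any class on $\Mbar_{g,n+\ell}$, tautological or not. Each insertion has a factor $\gamma_i\in H^*(E)$, and we set $\wt(g,I)=2g-2+\sum_i\deg\gamma_i$, using real degrees. Section \ref{sec-classes} gives the definitions.

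\subsection{Results}

\subsubsection{Quasi-modularity.}

\begin{theom}[\ref{thm-mod}]
For every pair $(X,D)$ as above, $\Omega_{g,b}(I;w)$ is a cycle-valued quasi-modular form of weight $\wt(g,I)$ for $\Gamma_0(N)$. For no pair does this hold with a larger subgroup of $SL_2(\ZZ)$.
\end{theom}

In particular $F^\delta_{g,b}(\mu,\nu)$ has weight $4g-4+2\ell$ for $\Gamma_0(2^{\delta+1})$, where $\ell$ is the number of tangencies. This special case can also be extracted from the floor diagrams of \cite{BS}.

The closest result beyond \cite{BS} is due to Oberdieck \cite{Ob}. In his work on the Enriques surface, he shows that the numerical relative invariants of $\CC M_0$ are quasi-modular for $\Gamma_0(2)$ and satisfy a holomorphic anomaly equation. We treat all pairs, including $\CC M_1$, and we work with cycles. Related results for point conditions are in \cite{Bl1,Bl2}. Oberdieck and Pixton \cite{OP1} treat trivial elliptic fibrations. They expect quasi-modularity for fibrations without a section, such as those carried by the M\"obius pairs, and leave the exact group open.

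\subsubsection{Holomorphic anomaly.}

\begin{theom}[\ref{thm-hae}]
For every pair $(X,D)$ as above, the classes $\Omega_{g,b}(I;w)$ satisfy the holomorphic anomaly equation \eqref{eq-hae}.
\end{theom}

The equation has the shape conjectured in \cite{OP2} for elliptic fibrations with a section.

\subsubsection{Piecewise quasi-polynomiality.}
A \emph{cell} is a relatively open face of the arrangement of hyperplanes $\sum\varepsilon_jw_j=0$, for non-zero $\varepsilon\in\{0,\pm1\}^\ell$.

\begin{theom}[\ref{thm-poly}]
For a M\"obius pair, fix $g$ and $I$ with $2g-2+n+\ell>0$. On each cell and each class modulo $2\ZZ^\ell$, the series $\Omega_{g,b}(I;w)$ with $2b=\sum w_j$ is a polynomial in $w$ whose coefficients are cycle-valued quasi-modular forms.
\end{theom}

We know of no earlier result on the dependence on $w$ for these pairs beyond point conditions and their refined counts.

\subsubsection{Methods.}
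The modular input is the theorem of \cite{OP1} for elliptic curves. We express the absolute classes of $X$ through two copies of $E$, by the localization method of Givental \cite{Gi} and Coates--Givental--Tseng \cite{CGT}. We then invert a degeneration formula. This is a cycle-valued form of the correspondence of Maulik and Pandharipande \cite{MP}. For quasi-polynomiality, we isolate the dependence on $w$ in a class of real degree $2g-2$ on a finite cover of $\Mbar_{g,n+\ell}$. An argument of Arbarello and Cornalba \cite{AC} shows that this class is determined by its boundary restrictions, which allows an induction.

\subsection{Structure}
Section \ref{sec-classes} defines the classes and recalls the results we use. Section \ref{sec-abs} computes the absolute classes, and Section \ref{sec-rec} recovers the relative ones from them. The three theorems are proved in Section \ref{sec-reg}.

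\section{Relative classes of ruled surfaces}\label{sec-classes}

\subsection{Definitions}
Cohomology has complex coefficients, and Koszul signs are implicit. Let $H=H^*(E)$, with point class $\omega$ and diagonal $\Delta$. Pull-back gives $H^*(X)=H\oplus hH$ and $H^*(D_c)=H$. The diagonal of $D_c$ is $\Delta/m_c$. We put $\Lambda\gamma=(\int_E\gamma)\cdot1$ for $\gamma\in H$.

A list of insertions $I$ consists of the following data, with homogeneous $\gamma_i\in H$ and $n+\ell\geq1$:
\begin{itemize}
\item a class $\psi^{a_i}\gamma_i$ or $\psi^{a_i}h\gamma_i$ for each interior marking $1\leq i\leq n$;
\item a component of $D$ and a class $\gamma_{n+j}$ for each contact marking $1\leq j\leq\ell$.
\end{itemize}
The operator $\Lambda_i$ applies $\Lambda$ to $\gamma_i$. Using connected relative stable maps \cite{Li}, set
$$\Omega_{g,b}(I;w)=\sum_{d\geq0}y^d\,\mathrm{st}_*\Big(I\cap\big[\Mbar_{g,n,w}(X/D,dh+bF)\big]^\vir\Big).$$
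Here $\mathrm{st}$ stabilizes the source, and $\Mbar_{0,1}$ and $\Mbar_{0,2}$ are points by convention. We write $\bar\psi$ for cotangent classes on $\Mbar_{g,n}$. By \cite{AMW}, the logarithmic invariants of \cite{BS} are degrees of such classes, with $d$ equal to their $2a$.

\begin{lem}\label{lem-zero}
In genus $0$, $\Omega_{0,b}(I;w)$ is $\int_E\prod\gamma_i$ times a class independent of $y$ and of the $\gamma_i$. If $D=\emptyset$, this class is the corresponding class of $\PP^1$.
\end{lem}

\begin{proof}
Rational curves lie in fibers, so the moduli space maps to $E$ and is compatible with base change by an isogeny. After a suitable isogeny, $\delta=0$ and $D$ is a union of disjoint sections of square zero. With three or more sections the pair is a product. With fewer it deforms to a product. The statement is clear for a product.
\end{proof}

\subsection{Elliptic curves}
Let $\QM_k(N)$ be the finite-dimensional space of quasi-modular forms of weight $k$ for $\Gamma_0(N)$, in the variable $y=e^{2\pi i\tau}$. The modular completion of $f\in \QM_k(N)$ is a polynomial in $1/(8\pi\operatorname{Im}\tau)$, and we let $\dd f$ be its linear coefficient. Then $\dd$ is a derivation. In level one it is $d/dG_2$, where $G_2=-\frac1{24}+\sum_{n\geq1}\sigma_1(n)y^n$. If $f$ has level one, then $f(-y)$ has level $4$, $f(y^m)$ has level $m$, and
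$$\dd\big(f(-y)\big)=(\dd f)(-y),\qquad \dd\big(f(y^m)\big)=\tfrac1m(\dd f)(y^m).$$

Let $C_g(\gamma_1,\dots,\gamma_n)\in H^*(\Mbar_{g,n})[[y]]$ be the series of Gromov--Witten classes of $E$.

\begin{theo}[{\cite[Theorems 2, 3 and Corollary 1]{OP1}}]\label{thm-OP}
The series $C_g(\gamma)$ is quasi-modular of level one and weight $2g-2+\sum\deg\gamma_i$. Moreover,
\begin{equation}\label{eq-OP}
\dd C_g(\gamma)=\mathrm{gl}_*C(\gamma,1,1)-2\sum_i\bar\psi_i\,C_g(\Lambda_i\gamma).
\end{equation}
Here $\mathrm{gl}$ is the map from curves with an oriented node, and $C(\gamma,1,1)$ is the class of the possibly disconnected normalization, with $1$ inserted on both branches.
\end{theo}

As noted in \cite{OP1}, equation \eqref{eq-OP} says that $\dd C$ is the derivative at $\epsilon=0$ of $e^{2\epsilon z\Lambda}\cdot C$, for Givental's group action on cohomological field theories (CohFTs) \cite{PPZ}.

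Put $C_0(\gamma)=\int_E\prod\gamma_i$ for any number of markings. Then \eqref{eq-OP} also holds on prestable curves, with all nodes and with $\psi_i$ in place of $\bar\psi_i$. Indeed, nodes cutting off an unmarked rational tail contribute $\int_E1=0$. Nodes cutting off a rational tail with the single marking $i$ account for $\psi_i-\bar\psi_i$. In genus $0$ with two markings, the equation is the standard expression of $\psi_1+\psi_2$ as the sum of the nodes separating them.

\subsection{Degenerations and diagrams}
Degenerating $X$ repeatedly to the normal cone of $D_c$ attaches to it a chain of $\PP^1$-bundles over $D_c$. Since $D_c^2=0$, they deform to $D_c\times\PP^1$. The intermediate ones are the \emph{tubes}.

The degeneration formula \cite{Li} writes a class as a sum over connected graphs, which we call \emph{diagrams}. A vertex carries a connected relative class of a component. An edge of weight $w$ over $D_c$ carries $w\Delta/m_c$. One glues, stabilizes and divides by automorphisms. Unless stated otherwise, insertions are pulled back from $X$, so that $h$ vanishes on the new components.

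By the product formula \cite{LQ}, a vertex over $D_c$ carries the class of the elliptic curve $D_c$, in the variable $y^{m_c}$, times a relative class of $\PP^1$. We use the following standard facts on $(\PP^1,\{0,\infty\})$, see \cite{BSSZ,JPPZ,OP1}. In the stable range, interior $\psi$-classes are pulled back from $\Mbar_{g,n}$. The virtual class pushes forward to $0$, and with one point insertion it pushes forward to the double ramification cycle. The only unstable curves are the \emph{cylinders} $z\mapsto z^w$, of class $1/w$, which can be erased from diagrams. The class of a rubber space with two components that are not cylinders pushes forward to $0$.

This leaves three kinds of vertices. We borrow the first two names from \cite{BS}.
\begin{itemize}
\item A \emph{ground floor} carries a class $\Omega$ of $(X,D)$.
\item An \emph{\'etage} lies in a tube. It carries the class of $D_c$ times a double ramification cycle and powers of $\bar\psi$.
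\item A \emph{cap} lies at the end of a chain. It carries a class of $(D_c\times\PP^1,D_c)$.
\end{itemize}
A \emph{star} is a diagram made of one \'etage, its \emph{center}, and any number of ground floors. Contact markings may lie on any of its vertices. Degenerating off one tube gives the following rule.
\begin{equation}\label{eq-star}
\parbox{0.82\textwidth}{A class with $[D_c]$ inserted at an interior marking is the sum of the stars over $D_c$ which have that marking on the center.}
\end{equation}

\subsection{Splitting at a node}
Let $M$ be a space of stable maps to $\PP^1$ relative to $0$. A \emph{splitting} $\sigma$ cuts the discrete data, along a node of the expanded target, into a part relative to $(\PP^1,0)$ and a rubber part. Let $[\sigma]$ be the product of their virtual classes times $\prod_ew_e/|\mathrm{Aut}\,\sigma|$, where $e$ runs over the edges joining the two parts. The next lemma is known, see \cite{ABPZ,Ka,OP2}. We recall the argument because we also use it for an orbifold.

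\begin{lem}\label{lem-split}
\begin{enumerate}
\item[(i)] We have $w_j\psi_j\cap[M]^\vir=\sum_\sigma[\sigma]$ at a contact marking $j$. The class $\mathrm{ev}_i^*[0]\cap[M]^\vir$ is the sum of the $[\sigma]$ with $i$ in the rubber.
\item[(ii)] The pull-back of $[M]^\vir$ to prestable curves with an oriented node is
$$(\mathrm{ev}_\bullet^*[0]+\mathrm{ev}_\circ^*[0])\cap[M']^\vir-\sum_{\sigma'}[\sigma']+2\sum_\sigma\sum_e\frac1{w_e}[\sigma].$$
Here $M'$ parametrizes maps from the normalized curve, with new markings $\bullet,\circ$, and $\sigma'$ runs over its splittings with both in the rubber. In the last sum the chosen node is $e$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $t$ be the smoothing parameter of a node of the target. By \cite{Li}, the divisor $t=0$ contributes the classes $[\sigma]$. The class $w_j\psi_j$ is the cotangent class of the target at the relative point, which is the sum of all these divisors. The class $\mathrm{ev}_i^*[0]$ is their sum over the nodes between $\PP^1$ and the marking $i$. This gives (i).

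A node of the source lying over a node of the target has a smoothing parameter $\xi$ with $\xi^{w_e}=t$, up to a unit. These nodes give the last term of (ii). The other nodes stay in the smooth locus of the target. They give the pull-back to $M'$ of the strict transform of the diagonal in the blow-up of $\PP^1\times\PP^1$ at $(0,0)$ \cite[Theorem 3.2]{ABPZ}. The exceptional divisor pulls back to the sum of the divisors $t=0$ over the nodes separating both markings from $\PP^1$. This gives the first two terms.
\end{proof}

After push-forward, exactly one component of the rubber is not a cylinder. Splittings thus become stars.

\section{Absolute classes}\label{sec-abs}

Givental's formula \cite{Gi} writes the equivariant CohFT of $\PP^1$ as $R(t)\cdot(\varpi_+\oplus\varpi_-)$, where the $\varpi_\pm$ are topological theories of rank one. Here $t$ is the equivariant parameter, and we denote the Novikov variable by $Q$. Put $C^+=C(y)$ and $C^-=C((-1)^\delta y)$. The next statement is an explicit, cycle-valued case of the formula of \cite{CGT} for toric bundles.

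\begin{prop}\label{prop-abs}
Let $D=\emptyset$ and $Q>0$. In the stable range, and for insertions without $\psi$-classes,
$$\sum_bQ^b\,\Omega_{g,b}=\lim_{t\to0^+}\big(\mathrm{id}_H\otimes R(t)\big)\cdot\big(C^+\otimes\varpi_+\oplus C^-\otimes\varpi_-\big).$$
\end{prop}

\begin{proof}
For every $k\equiv\delta\bmod2$, the surface $X$ deforms to $\PP(\mathcal O\oplus L)$ with $\deg L=k$. We compute on these surfaces and use that the answer does not depend on $k$.

\smallskip
\textbf{Step 1: Localization.}
Scaling the fibers fixes two sections $E_\alpha$, with $\alpha=\pm1$. Their normal bundles $N_\alpha$ have equivariant class $\alpha(t+k\omega)$, and we lift $h$ so that it restricts to half of this class. We group the terms of the localization formula \cite{GP} by the dual graph of the stabilized curve. A vertex of sign $\alpha$ carries
$$\sum_d\big(yQ^{\alpha k/2}\big)^d\,\frac{[\Mbar(E,d)]^\vir}{e(R\pi_*f^*N_\alpha)}.$$
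Stable maps to $E$ have stable sources, so $\psi=\bar\psi$ on these spaces. The rational trees contracted by stabilization contribute series in $z=\psi$. These are $A_\alpha(a)(z)\gamma$ at a leg with insertion $a\gamma$, where $a\in\{1,h\}$, then $B_{\alpha\beta}(z,z')\Delta$ at an edge, and $T_\alpha(z)$ at any number of forgotten points. Each tree lies in a fiber. Hence $A,B,T$ are the series of $\PP^1$, with $t$ replaced by $t+k\omega$.

We recall their evaluation for $\PP^1$ from \cite{Gi}. Let
$$J_\alpha=\sum_{j\geq0}\frac{Q^j}{j!\,(-z)^j\prod_{i=1}^j(\alpha t-iz)},\qquad Q\partial_Qu_\alpha=\frac\alpha2\Big(\sqrt{t^2+4Q}-t\Big),\qquad u_\alpha|_{Q=0}=0.$$
Then $P_\alpha(1)=e^{u_\alpha/z}J_\alpha$ and $P_\alpha(h)=e^{u_\alpha/z}(\alpha t/2-zQ\partial_Q)J_\alpha$ are power series in $z$. If $[\ ]_+$ discards negative powers, we have
\begin{gather*}
[e^{u_\alpha/z}A_\alpha(a)]_+=P_\alpha(a),\qquad [e^{u_\alpha/z}(T_\alpha-z)]_+=-zP_\alpha(1),\\
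[e^{u_\alpha/z+u_\beta/z'}B_{\alpha\beta}]_+=\frac{\alpha t\,\mathbf 1_{\alpha=\beta}-P_\alpha(1)(z)P_\beta(h)(z')-P_\alpha(h)(z)P_\beta(1)(z')}{z+z'}.
\end{gather*}
The series $J_\alpha$ is a normalized Bessel function. By Debye's expansion \cite[Chapter 10]{Ol}, the coefficients of $P_\alpha(a)$ are Laurent polynomials in $t$ and $(1+4Q/t^2)^{1/4}$. The constant term of $P_\alpha(1)$ is $(1+4Q/t^2)^{-1/4}$.

\smallskip
\textbf{Step 2: Resummation.}
Replace $A$, $B$ and $T-z$ by the three brackets above, evaluated at $t+k\omega$. By the string and divisor equations, the sum is unchanged provided that we multiply the degree $d$ part of each vertex by $\exp(kd\,\partial_tu_\alpha)$. The new $T$ has no constant term. Its part in $zH^0(E)$ is removed by the dilaton equation, at the cost of powers of $(1+4Q/t^2)^{1/4}$. Every remaining forgotten point raises the cohomological degree, so their number is bounded.

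By Grothendieck--Riemann--Roch, the inverse Euler class at a vertex of degree $d$ is $(\alpha t)^{-\alpha kd}$ times a polynomial in $k$ and $t^{\pm1}$. Moreover
$$\partial_tu_\alpha=-\alpha\log\frac{t+\sqrt{t^2+4Q}}{2t},$$
as one checks by applying $Q\partial_Q$. The factors of such a vertex which are not polynomial in $k$ therefore combine into
$$Q^{\alpha kd/2}(\alpha t)^{-\alpha kd}e^{kd\,\partial_tu_\alpha}=\alpha^{\delta d}\rho^{\alpha kd},\qquad \rho=\frac{2\sqrt Q}{t+\sqrt{t^2+4Q}}.$$

\smallskip
\textbf{Step 3: Setting $k=0$.}
Fix a power of $y$. Its coefficient in the equivariant class is a polynomial in $t$ and $Q^{\pm1/2}$. We have written it as a finite sum of algebraic functions, so the identity extends to all $t,Q>0$. Expand at $t=0$. Since $\rho$ tends to $1$, each coefficient of the expansion is a polynomial in $k$. For all $k\equiv\delta\bmod2$, the coefficients of the negative powers of $t$ vanish and the constant term is the class of $X$. The same is then true of these polynomials at $k=0$, the signs $\alpha^{\delta d}$ being kept.

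At $k=0$ the Euler classes are Hodge classes, and the sum is the localization formula of $\PP^1$ with each vertex of sign $\alpha$ multiplied by $C^\alpha$. Mumford's formula turns the localization formula of $\PP^1$ into $R(t)\cdot(\varpi_+\oplus\varpi_-)$. Since $C^\alpha$ is a CohFT with unit, multiplication by it commutes with the gluing and forgetful maps involved. This gives the statement.
\end{proof}

\section{Floor diagram recursion}\label{sec-rec}

Assume $D\neq\emptyset$. Fix $g$ and $I$ with $\chi=2g-2+n+\ell\geq0$. Let $\Omega^{\mathrm{abs}}(u)$ be the absolute class of $X$, summed over $b$ with weight $Q^b$, with the following insertions. We keep the interior insertions of $I$, and we replace the $j$-th contact marking, assigned to $D_c$, by an interior marking with insertion
$$\frac{u_j}{1-u_j\psi}\,[D_c]\,\gamma_{n+j}.$$
Degenerate $X$ with one tube for each $j$. Lift the $j$-th class $[D_c]$ so that it is a section of the $j$-th tube and zero elsewhere. This is done by adding components of the central fiber to the strict transform of $D_c\times\CC$. Every diagram then has exactly one \'etage for each $j$.

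A \emph{disc} is a cap of genus $0$ with one edge and no marking. Its $\PP^1$-factor has virtual dimension $w-1$, so only $w=1$ contributes. Together with its edge, a disc inserts the class $1$. We absorb the discs adjacent to ground floors by setting
$$\widetilde\Omega_g(I;w)=\sum_b\sum_{(r_c)}\frac{Q^b}{\prod_c r_c!}\,p_*\Omega_{g,b}(I,1,\dots,1;w,1,\dots,1),$$
where $p$ forgets $r_c$ extra simple contacts on $D_c$. The $r_c$ are determined by $b$. In particular, $\Omega_{g,b}(I;w)$ is a coefficient of $\widetilde\Omega_g(I;w)$.

A \emph{leaf} is a remaining disc, or a ground floor of genus $0$ with no marking and one remaining edge. By Lemma \ref{lem-zero}, such a ground floor with an edge of weight $v$ carries $\lambda_v(Q)\int_{D_c}$ for a scalar series $\lambda_v$. For each component $D_c$, omitted from the notation, put
$$\Phi_w(u)=[z^0]\;z^w\exp\Big(uz^{-1}+u\sum_{v\geq1}v\lambda_vz^v\Big)=\frac{u^w}{w!}+O(u^{w+1}).$$
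The \emph{size} of $\widetilde\Omega_g(I;w)$ is the pair $(\chi,n)$, ordered lexicographically.

\begin{prop}\label{prop-rec}
We have
\begin{equation}\label{eq-rec}
\Omega^{\mathrm{abs}}(u)=\sum_w\widetilde\Omega_g(I;w)\prod_{j=1}^\ell w_j\Phi_{w_j}(u_j)+\Theta(u),
\end{equation}
where $\Theta$ is a sum over diagrams all of whose ground floors have size smaller than $(\chi,n)$. The sum is finite for each power of $Q$.
\end{prop}

\begin{proof}
For fixed $b$, the edges crossing a copy of $D_c$ have total weight $m_cb$. This gives finiteness.

Delete the leaves of a diagram. For each remaining vertex $V$, let $\chi(V)$ be $2g_V-2$ plus its number of markings and remaining edges. Then $\sum\chi(V)=\chi$. We also have $\chi(V)\geq0$. This is clear if $V$ is alone. Otherwise $V$ has a remaining edge, and we must exclude that it has genus $0$, no marking and no other remaining edge. An \'etage has a marking, and such a ground floor would be a leaf. An unmarked cap of genus $0$ with $r\geq2$ edges vanishes, since its $\PP^1$-factor has virtual dimension $\sum w_e+r-2>\dim\Mbar_{0,r}$.

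Suppose that a ground floor has $\chi(V)=\chi$. Then every other remaining vertex has genus $0$ and two special points. The neighbors of $V$ are \'etages or caps, so each carries one marking and no further remaining edge. If one of them is a cap, then $V$ has fewer than $n$ interior markings.

The only diagrams outside $\Theta$ are thus those where $V$ carries all the interior markings of $I$, and is joined by one edge to each of $\ell$ \'etages of genus $0$. Such an \'etage with $r$ leaves contributes $\frac1{r!}\int_{\Mbar_{0,r+2}}u/(1-u\psi)=u^r/r!$, and passes $\gamma_{n+j}$ on to $V$. Summing over the weights of the leaves, subject to the balancing condition, gives $\Phi_{w_j}(u_j)$. The edge gives the factor $w_j$.
\end{proof}

The system \eqref{eq-rec} is triangular. In the first sum, the coefficient of $\prod u_j^{w_j}$ is a non-zero rational multiple of $\widetilde\Omega_g(I;w)$, plus a combination of the $\widetilde\Omega_g(I;w')$ with $w'\leq w$ and $w'\neq w$. Its coefficients are power series in $Q^{1/2}$ which do not depend on $y$.

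\section{Regularity of the classes}\label{sec-reg}

\subsection{Quasi-modularity}

\begin{theo}\label{thm-mod}
For every pair $(X,D)$ of level $N$,
$$\Omega_{g,b}(I;w)\in H^*(\Mbar_{g,n+\ell})\otimes\QM_{\wt(g,I)}(N).$$
Any subgroup of $SL_2(\ZZ)$ for which all these series are quasi-modular is contained in $\Gamma_0(N)$.
\end{theo}

\begin{proof}
The weight is additive in a graph whose edges carry multiples of $\Delta$. Indeed $\Delta$ has degree $2$, and $\sum_V(2g_V-2)+2\cdot\#\{\text{edges}\}=2g-2$.

Genus $0$ is Lemma \ref{lem-zero}. For $D=\emptyset$ and no descendants, the statement follows from Theorem \ref{thm-OP} and Proposition \ref{prop-abs}: the limit takes place in a finite-dimensional space, and only finitely many $b$ contribute, by dimension. Descendants are expressed through $\bar\psi$-classes and two-point invariants of genus $0$, so they are covered too.

For $D\neq\emptyset$ we use induction on the size. \'Etages and caps over $D_c$ have the expected weight and level $m_c$. By additivity, the coefficients of $\Omega^{\mathrm{abs}}$ and of $\Theta$ in \eqref{eq-rec} have weight $\wt(g,I)$ and level $N$. By triangularity, so do those of $\widetilde\Omega_g(I;w)$.

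For optimality, let $f=\int_{\Mbar_{1,1}}\Omega_{1,0}(\omega)$, with one interior marking. When $b=0$, diagrams have no edges. Proposition \ref{prop-abs} gives the absolute class. The $\PP^1$-factor of a cap is $1$, since two caps give the Euler characteristic of $\PP^1$. Hence
\begin{equation}\label{eq-f}
f=G_2(y)+G_2\big((-1)^\delta y\big)-\sum_cm_cG_2(y^{m_c}).
\end{equation}
Act on completions by a matrix with lower left entry $q$. The constant term of $-24G_2(y^m)$ becomes $\gcd(q,m)^2/m^2$. Since $G_2(-y)=-G_2(y)+6G_2(y^2)-4G_2(y^4)$, that of $-24G_2(-y)$ becomes $\theta=\frac14,4,1$ for $\gcd(q,4)=1,2,4$ respectively. Invariance of $f$ thus forces
$$\delta(\theta-1)+\sum_c\Big(m_c-\frac{\gcd(q,m_c)^2}{m_c}\Big)=0.$$
If $\delta=1$ and $q$ is odd, the first term is $-\frac34$. Each other term is at least $\frac32$, because $m_c$ is even, so the equation fails. In the remaining cases all terms are non-negative, and they all vanish only if $N$ divides $q$.
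\end{proof}

\subsection{Holomorphic anomaly equation}
Fix $g,b,I,w$. Let $\mathcal N$ be the class obtained by gluing two new interior markings $\bullet,\circ$ with insertions $h$ and $1$:
$$\mathcal N=\mathrm{gl}_*\Big(\Omega_{g-1,b}(I,h,1)+\sum\Omega_{g_1,b_1}(I_1,h)\boxtimes\Omega_{g_2,b_2}(I_2,1)\Big).$$
The sum is over ordered splittings of $g$, $b$ and the markings, and contact orders are omitted. For a star $\sigma$ with center over $D_c$, write $m_\sigma=m_c$. We modify its class in two ways:
\begin{itemize}
\item for an edge $e$, the class $\sigma_e$ has $(1\otimes1)/m_\sigma$ in place of $w_e\Delta/m_\sigma$;
\item for a contact marking $j$ on the center, $\sigma_j$ has $\Lambda\gamma_{n+j}/w_j$ in place of $\gamma_{n+j}$.
\end{itemize}
Finally, let $\sigma'$ run over the stars of genus $g-1$ whose center has two more markings $\bullet,\circ$ with insertion $1$, which are then glued.

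\begin{theo}\label{thm-hae}
For every pair $(X,D)$,
\begin{equation}\label{eq-hae}
\dd\,\Omega_{g,b}(I;w)=2\mathcal N-2\sum_{i=1}^n\Omega_{g,b}(\psi_i\Lambda_iI;w)+2\sum_\sigma\Big(\sum_e\sigma_e-\sum_j\sigma_j\Big)-\sum_{\sigma'}\frac{\sigma'}{m_{\sigma'}}.
\end{equation}
\end{theo}

\begin{proof}
\textbf{Step 1: The absolute case.}
Both theories $C^\pm\otimes\varpi_\pm$ satisfy $\dd=\partial_\epsilon e^{2\epsilon z\Lambda}|_{\epsilon=0}$, and $\Lambda$ commutes with $\mathrm{id}_H\otimes R(t)$. By Proposition \ref{prop-abs}, the CohFT of $X$ satisfies the same equation. Applying $\Lambda\otimes1$ to the diagonal of $X$ gives $h\otimes1+1\otimes h$. We thus get \eqref{eq-hae} with $\bar\psi$ in place of $\psi$, and with only the stable terms of $\mathcal N$.

A descendant insertion $a(\psi)$ equals the insertion $\bar a(\bar\psi)$, where $\bar a=[S(z)a(z)]_+$ and $S$ is the two-point operator of genus $0$. By Lemma \ref{lem-zero}, $S$ commutes with $\Lambda$. For dual bases $\phi_r,\phi^r$ of $H^*(X)$, we have
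$$\overline{za}-z\bar a=\sum_r\langle a(\psi),\phi_r\rangle_0\,\phi^r.$$
This difference supplies the terms of $\mathcal N$ with a two-pointed rational component. The terms with a one-pointed rational component vanish. This proves \eqref{eq-hae} in the stable range. The unstable cases follow from Lemma \ref{lem-zero} and the prestable form of \eqref{eq-OP}.

\smallskip
\textbf{Step 2: Caps.}
Equation \eqref{eq-hae} also holds for $(D_c\times\PP^1,D_c)$, with $[D_c]/m_c$ in the role of $h$. To see this, multiply the prestable form of \eqref{eq-OP} for $D_c$ by the virtual class of $(\PP^1,0)$ and its insertions. Divide by $m_c$, since the variable is $y^{m_c}$. The three terms of Lemma \ref{lem-split}(ii) give $2\mathcal N$, the $\sigma'$ and the $\sigma_e$. By Lemma \ref{lem-split}(i), the $\psi$-classes at contact markings give the $\sigma_j$. When a cylinder in the rubber links an edge $e$ to a marking $j$, the two corresponding terms cancel.

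\smallskip
\textbf{Step 3: Compatibility with degeneration.}
This step follows \cite[Section 4]{OP2}. Degenerate an absolute class of $X$ into ground floors and caps. We claim that the right-hand side of \eqref{eq-hae} for this class is the sum, over the diagrams and over their vertices, of the result of applying the right-hand side of \eqref{eq-hae} at that vertex.

This is clear for the terms $\psi_i\Lambda_i$. Replacing a vertex by a star gives a diagram with one \'etage between ground floors and caps. Each such diagram arises once from a ground floor and once from a cap. The edges of the star in one description are the contact markings of its center in the other. Since $(\Lambda\otimes1)\Delta=(1\otimes\Lambda)\Delta=1\otimes1$, the terms $\sigma_e$ and $\sigma_j$ cancel.

Now consider diagrams with one \'etage carrying $\bullet$, weighted by $1/m_c$. Let $S_0$ be their sum when $\circ$ is on the \'etage, and $S_1$ their sum when $\circ$ is on a cap over the same $D_c$. Let $S$ be the sum of the terms $\mathcal N$ of the ground floors. In the absolute term $2\mathcal N$, the marking $\bullet$ lies on a ground floor. If $\circ$ lies on a cap over $D_c$, write $h=[D_c]/m_c$ and apply \eqref{eq-star}. The absolute term is therefore $2S+2S_1$. On the other side, the ground floors contribute $2S-S_0$. The caps contribute $2(S_0+S_1)-S_0$, again by \eqref{eq-star}. The totals agree, which proves the claim.

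\smallskip
\textbf{Step 4: Induction.}
Let $\mathcal E$ be the difference of the two sides of \eqref{eq-hae} for $(X,D)$. By Steps 1--3 and the Leibniz rule, the sum of the diagrams with one ground floor replaced by $\mathcal E$ is zero. Apply this to $\Omega^{\mathrm{abs}}(u)$, with the classes $[D_c]$ lifted to the caps, and degenerate the caps further as in Section \ref{sec-rec}.

On leaves $\mathcal E$ vanishes, since all its terms have negative weight. By induction on the size and Proposition \ref{prop-rec}, we get $\sum_w\widetilde{\mathcal E}_g(I;w)\prod w_j\Phi_{w_j}(u_j)=0$, where $\widetilde{\mathcal E}$ is defined like $\widetilde\Omega$. Triangularity gives $\mathcal E=0$.
\end{proof}

\begin{expl}
If $D$ has $r$ components, the series \eqref{eq-f} has $\dd f=2-r$. In \eqref{eq-hae}, constant maps of genus $0$ give $2\mathcal N=2\int_X\omega h=2$, and each component of $D$ has one star $\sigma'$ contributing $-1$.
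\end{expl}

\subsection{Piecewise quasi-polynomiality}

\begin{theo}\label{thm-poly}
Let $(X,D)$ be a M\"obius pair, and fix $g$ and $I$ with $2g-2+n+\ell>0$. On the intersection of $\ZZ_{>0}^\ell$ with a cell and a class modulo $2\ZZ^\ell$, the function $w\mapsto\Omega_{g,b}(I;w)$, with $2b=\sum w_j$, is a polynomial with coefficients in $H^*(\Mbar_{g,n+\ell})\otimes\QM_{\wt(g,I)}(2^{\delta+1})$.
\end{theo}

\subsubsection{Reduction to an orbifold curve.}
We have $\CC M_\delta=(\widetilde E\times\PP^1)/G$, where $G$ acts on an elliptic curve $\widetilde E$ by translations, with quotient $E$. On $\PP^1$ it acts as $\{v\mapsto v^{\pm1}\}$ if $\delta=0$, and as $\{v\mapsto\pm v^{\pm1}\}$ if $\delta=1$. For $\delta=1$, this is seen in the coordinates $z^{1/2}$ and $\lambda^{1/4}z^{-1/2}v$.

Let $Y=[\PP^1/G]$ and $\partial=[\{0,\infty\}/G]$. The point $\partial$ has a stabilizer $G_0$ of order $\kappa=2^\delta$. There are two further orbifold points. We use relative stable maps to $(Y,\partial)$ \cite{AF}, and write $x_j$ for their contact orders on coarse curves. A curve coming from $X$ has $x=\kappa w$. An interior marking is either untwisted, with insertion $1$ or $h$, or twisted and sent to a chosen orbifold point other than $\partial$. Here $h$ is a multiple of $[\partial]$. Let $p$ be the total number of markings, and $s$ the number of twisted interior ones, which is even.

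Let $\B$ be the stack of twisted stable curves with a $G$-torsor \cite{ACV}, together with the following data. At each contact marking and each twisted interior marking, the torsor is reduced to the stabilizer of the image point. The stack $\B$ is smooth and proper, with normal crossings boundary. Its interior $\B^\circ$ is a finite \'etale cover of $\mathcal M_{g,p}$, up to a gerbe. Let $Z(x)\in H^*(\B)$ be the push-forward of the virtual class with its insertions.

The bundle $T_Y(-\log\partial)$ is given by the character $G\to G/G_0=\{\pm1\}$. Its pull-back to the source has Euler characteristic $1-g-s/2$. Hence
\begin{equation}\label{eq-deg}
Z(x)\in H^{2g-2+s}(\B)\qquad\text{if $h$ is not inserted.}
\end{equation}

\begin{lem}\label{lem-prod}
The series $\Omega_{g,b}(I;w)$ is the image of a class $Z(\kappa w)$ with $s=0$ under a linear map independent of $w$.
\end{lem}

\begin{proof}
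Pulling back $\widetilde E\to E$ defines $\varphi:\Mbar_{g,p}(E,d)\to\Mbar_{g,p}(BG)$, with relative obstruction theory $(R\pi_*\mathcal O)^\vee$. We have $X=E\times_{BG}Y$, and maps to $E$ are constant on rational components. So the space of relative maps to $(X,D)$ is the base change by $\varphi$ of the space of relative maps to $(Y,\partial)$. Moreover $T_X(-\log D)=\mathcal O\oplus T_Y(-\log\partial)$, and $R\pi_*\mathcal O$ is unchanged by stabilization. The virtual classes are thus related by the virtual pull-back $\varphi^!$, which commutes with proper push-forward \cite{Ma}. The classes $\gamma_i$ come from $E$, and $h$ comes from $Y$.

Finally $\psi_i=\bar\psi_i$ at interior markings. Indeed, a rational tail without contact markings lifts to an expansion of $(\PP^1,\{0,\infty\})$. A non-constant component of it would start two disjoint paths, towards $0$ and $\infty$, and they cannot both leave the tail through its only node.
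\end{proof}

\subsubsection{Flow sums.}
The next definition generalizes the sums over weightings of floor diagrams in \cite{BS}.

\begin{defi}
Let $\mathbf A$ be a matrix with columns $\mathbf A_e$ of the form $\mathbf e_a$ or $\mathbf e_a\pm\mathbf e_{a'}$, with $a\neq a'$. Assume that its kernel contains no non-zero vector $v\geq0$. Let $\zeta_e^{2\kappa}=1$ for columns of the first kind, and $\zeta_e^\kappa=1$ for the others. A \emph{flow sum} is a finite linear combination, with vector coefficients, of functions
$$x\longmapsto\sum_{\mathbf Av=(x,0)}P(v)\prod_e\zeta_e^{v_e},$$
where $v$ has positive integer entries and $P$ is a polynomial.
\end{defi}

\begin{lem}\label{lem-flow}
A flow sum is polynomial on each cell and each class modulo $2\kappa\ZZ^\ell$.
\end{lem}

\begin{proof}
By inclusion--exclusion we may sum over $v\geq0$. We use the formula of Szenes and Vergne \cite{SV}. On each closed chamber of the cone spanned by the columns, the sum over $\mathbf Av=\beta$ is a sum of polynomials in $\beta$ times characters $z^{-\beta}$. Each $z$ satisfies $\zeta_ez^{\mathbf A_e}=1$ for some set of columns forming a basis of the column space.

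View a set of columns as a signed graph on the rows. Its span is cut out by equations with coefficients in $\{0,\pm1\}$, at most one for each connected component. So a cell lies in one closed chamber or outside the cone.

For a basis, $z_a^\kappa=z_{a'}^{\mp\kappa}$ along each edge. A component which contains a column $\mathbf e_a$, or a cycle with an odd number of columns $\mathbf e_a+\mathbf e_{a'}$, thus has $z_a^{2\kappa}=1$ at all its vertices. Any other component is a tree. There we can normalize one $z_a$ to $1$ without changing the character on the column space. Hence $z^{2\kappa}=1$.
\end{proof}

\subsubsection{Restriction to the boundary.}
We need three facts.

\smallskip
(a) \emph{Rubber classes over $\partial$, pushed forward to curves with a $G_0$-torsor, are polynomial in the weights on each class modulo $\kappa$.} For $\kappa=1$ this is the polynomiality of the double ramification cycle \cite{JPPZ,Pi,Sp}. For $\kappa=2$, Pixton's formula holds in the form of \cite{CDW}. The coefficients of its finitely many strata classes are constant terms in $r$ of sums $r^{-h_1(\Gamma)}\sum P$, with $P$ polynomial. Such a sum runs over the weightings modulo $r$ of a graph $\Gamma$ with prescribed fractional parts. Orient the edges and subtract these fractional parts. This gives sums over integer weightings, with shifted sources at the vertices. Their constant terms are polynomial in the sources by \cite[Theorem 4.1]{Sp}.

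\smallskip
(b) \emph{Lemma \ref{lem-split} holds for $(Y,\partial)$, with the following changes.} The proof is the same, with \cite{AF} in place of \cite{Li}. At an untwisted node in the smooth locus of the target, the boundary of $\B$ identifies the fibers of the torsor on the two branches. So the diagonal is that of $[\PP^1\times\PP^1/G]$, blown up at $(0,0)$ and $(\infty,\infty)$. Twisted nodes in the smooth locus give one more term, where $\bullet,\circ$ are twisted markings with matching reductions. The factors $\prod x_e$ and $1/x_e$ are kept, up to constants. These constants and the gluing maps depend only on the weights modulo $\kappa$.

\smallskip
(c) \emph{For any local system $\mathcal L$, the group $H^i_c(\B^\circ,\mathcal L)$ vanishes if $g\geq1$ and $i<2g-2+p$, or if $g=0$ and $i<p-3$.} This is Poincar\'e duality and Harer's computation \cite{Ha} of the virtual cohomological dimension, which is $4g-4+p$ and $p-3$ respectively. By \cite[8.2.7]{De}, a class on $\B$ vanishes on a union of boundary divisors if it vanishes on their normalizations. So, as in \cite{AC}, restriction to the normalized boundary is injective in these degrees.

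\begin{prop}\label{prop-flow}
In the stable range, every class $Z(x)$ is a flow sum.
\end{prop}

\begin{proof}
We use induction on $\dim\B=3g-3+p$. There is nothing to prove if $\ell=0$.

\smallskip
\textbf{Step 1: Stars.}
The only unstable ground floors are the monomial maps with two contacts of the same order $x$, of class proportional to $1/x$. They are the \emph{joints} of \cite{BS}. Since the center is stable, there are finitely many shapes of stars for given $g$ and $p$. The stable ground floors of a star have smaller dimension, so they carry flow sums.

The sum over the weights of a star of given shape is then a flow sum. Indeed, take the direct sum of the matrices of the ground floors, a joint being a column $\mathbf e_a+\mathbf e_{a'}$. Add a row $0$ for the center, a column $\mathbf e_0-\mathbf e_a$ for each edge, and a row $j$ with a column $\mathbf e_j-\mathbf e_0$ for each contact marking of the center. The row $0$ bounds the weights of the edges. By (a) and (b) the summand has the required form, because the factor $1/x$ of a joint cancels against the weight of an adjacent edge. By Lemma \ref{lem-split}(i), this settles the case where $h$ is inserted.

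\smallskip
\textbf{Step 2: The general case.}
By (b), the restriction of $Z(x)$ to a normalized boundary divisor is a sum of classes $Z$ of smaller dimension, of products of two such classes, and of stars. The chosen node must survive in the stable curve. If it is an edge of a joint, both ends of the joint are therefore attached to the center, and one edge weight is left to cancel $1/x$. So all boundary restrictions are flow sums.

We have $p\geq s+1$. By \eqref{eq-deg} and (c), restriction is injective in the degree of $Z(x)$, unless $g=0$ and $p=s+1$. Applying a fixed left inverse shows that $Z(x)$ is a flow sum.

\smallskip
\textbf{Step 3: Genus $0$ with $p=s+1$.}
There is one contact marking. It suffices to show that $Z(x)$ is a quasi-polynomial of period $2\kappa$ for $x>0$, since this is a flow sum with one column. If $s=2$, the double cover of the source given by $G/G_0$ is rational with two contacts. The map is then $z\mapsto\zeta z^{x/\kappa}$ with $\zeta^{2\kappa}=1$, and the twisted markings are $z=\pm1$. So $Z(x)$ depends only on $x$ modulo $2\kappa$.

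Let $s\geq4$. Add a second, untwisted contact marking, and let $\pi:\B'\to\B$ forget it. Over $\B^\circ$, the map $\pi$ is the family of connected double covers of the curve. It has two sections $\iota_\pm$, up to gerbes, where the contact markings collide on the same sheet or on opposite sheets. By (c) and the Leray spectral sequence,
$$H^{s-2}_c(\pi^{-1}\B^\circ)=\pi^*H^{s-2}_c(\B^\circ).$$
So a class $\xi\in H^{s-2}(\B')$ which vanishes on the normalized divisors over the boundary of $\B$ is pulled back from $\B$. For any $\xi$ of this degree, $\iota_+^*\xi-\iota_-^*\xi$ is therefore a linear function of its restrictions to these divisors.

Take $\xi=Z(x+\kappa,\kappa)$ with $x>0$. In (b), a single star contributes to $\iota_\pm^*\xi$. Its center is rational with three special points, and for $\iota_-$ it reaches the second marking through a joint. The other terms vanish, because the two contact orders differ and because a rational ground floor with just three contacts has negative degree in \eqref{eq-deg}. A joint together with its edge has weight one, like a cylinder. Hence
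$$\iota_+^*\xi-\iota_-^*\xi=Z(x+2\kappa)-Z(x).$$

The restrictions of $\xi$ over the boundary of $\B$ involve classes $Z$ of dimension at most $\dim\B$. All of them are covered by the induction or by Steps 1 and 2, with one exception. It has $s$ twisted markings and the contact of order $\kappa$, so it is constant. By Lemma \ref{lem-flow} for the cell $x_1>x_2$, the difference $Z(x+2\kappa)-Z(x)$ is a quasi-polynomial of period $2\kappa$ for $x>0$. Summing shows that $Z(x)$ is one too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-poly}]
By Proposition \ref{prop-flow} and Lemma \ref{lem-flow}, $Z(\kappa w)$ is polynomial on each cell and each class modulo $2\ZZ^\ell$. By Lemma \ref{lem-prod}, so is $\Omega_{g,b}(I;w)$. Its values are quasi-modular by Theorem \ref{thm-mod}. By interpolation, the coefficients of the polynomial can be taken in the same space.
\end{proof}

\end{document}
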